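\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}{Theorem}

\title[A Second Moment Approach to Hawkes Processes]{A Second Moment Approach\\
to Stationary Non-Linear Hawkes Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intensity of a non-linear Hawkes process is obtained by summing a memory
function $h$ over the ages of its past points and applying an activation
function $\Phi$ to the result. Robert and Vignoud proved that a stationary
version exists when $\Phi$ is continuous and has subcritical linear growth,
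with no Lipschitz assumption. We give a short proof of their theorem. When
$\Phi$ and $h$ are truncated, a stationary version can be read directly off a
Poisson process. A single inequality bounds the second moment of its intensity
uniformly in the truncation level, and this is enough to remove the truncation
in the martingale property. The proof uses no Palm measure, no Markov process
and no comparison with a linear Hawkes process. It applies to every integrable
and square integrable memory function, monotone or not, and of any sign.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A simple point process $N$ on $\R$ is a Hawkes process when, given its points
before time $t$, it produces a new point at rate
\[
\lambda(t)=\Phi\left(\int_{(-\infty,t)}h(t-u)\,N(\diff u)\right).
\]
More precisely, $N((s,t])-\int_s^t\lambda(u)\diff u$, $t\ge s$, has to be a
local martingale for each $s$. This paper is concerned with the existence of
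such a process whose law is invariant under translations.

\subsection*{Assumptions on the Parameters}
The following conditions are in force throughout.
\begin{enumerate}
\item The \emph{memory function} $h\colon\R\to\R$ is Borel, vanishes on
$(-\infty,0]$, and
\begin{equation}\label{alpha}
\alpha:=\int_0^{\infty}|h(u)|\diff u<\infty,\qquad
\int_0^\infty h(u)^2\diff u<\infty.
\end{equation}
\item The \emph{activation function} $\Phi\colon\R\to\R_+$ is continuous, and
\begin{equation}\label{beta}
\beta:=\limsup_{|x|\to\infty}\frac{\Phi(x)}{|x|}<\infty.
\end{equation}
\end{enumerate}
They cover the setting of Robert and Vignoud~\cite{RV}. There $h$ is continuous,
non-increasing and integrable on $[0,\infty)$, hence non-negative and bounded,
and so square integrable. Only the values of $h$ on $(0,\infty)$ and of $\Phi$
on $\R_+$ then enter the intensity, and one sets $\Phi(x)=\Phi(0)$ for $x<0$.
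The constants $\alpha$ and $\beta$ are unchanged.

The existence results closest to this paper are the following.
\begin{itemize}
\item For an affine $\Phi$ and $h\ge0$, Hawkes and Oakes~\cite{HO} build the
stationary process from the clusters of a branching process.
\item For a Lipschitz $\Phi$ with constant $L$ such that $\alpha L<1$,
Br\'emaud and Massouli\'e~\cite{BM} obtain it by a contraction argument, a
method going back to Kerstan~\cite{Kerstan}.
\item For $\Phi$ bounded by a subcritical affine function,
Karabash~\cite[Section~4]{Karabash} dominates the process by a linear one and
takes a limit point of the Ces\`aro averages of its laws. As observed
in~\cite{RV}, the continuity property that would make this limit invariant is
not established there. Section~\ref{SecCont} shows that this step cannot be
skipped.
\item Robert and Vignoud~\cite[Theorem~1]{RV} prove existence when $\Phi$ is
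continuous, $\Phi(0)>0$ and $\alpha\beta<1$. To our knowledge, theirs is the
only complete proof in this generality. They characterize the Palm measure as an
invariant law of a Markov chain on sequences of inter-arrival times. They then
analyze the affine case by backward coupling and random walk estimates, and use
it, through a monotone coupling, to control the Ces\`aro averages of the
non-linear chain.
\end{itemize}

We prove the theorem of Robert and Vignoud without studying any long-time
behavior. The parameters are approximated instead, in such a way that the
approximating processes are stationary from the start. The argument then rests
on one estimate. If $K_n$ is the $L^2$ norm of the intensity of the $n$th
approximation, splitting this process into its compensator and a martingale gives
\[
K_n\le \nu+\alpha b\,K_n+b\,\|h\|_2\sqrt{K_n},
\]
for constants $\nu$ and $b$ with $\alpha b<1$. The martingale contributes only
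a square root, so $(K_n)$ is bounded. This bound yields tightness, uniform
integrability, control of the remote past and the absence of multiple points in
the limit. The only results quoted without proof are the two textbook facts of
Appendix~\ref{App}.

The individual tools are not new. The construction of the truncated processes is
a known regeneration argument, see Lindvall~\cite{Lindvall}, Br\'emaud and
Massouli\'e~\cite{BM} and, for the form used here,
Br\'emaud~\cite[Section~5.3]{Bremaud}. Splitting off a martingale to estimate
second moments is usual for linear Hawkes processes, see Bacry et
al.~\cite{BDHM}. Taking limits in a martingale identity is the classical route to
weak solutions of equations with continuous coefficients, see Stroock and
Varadhan~\cite{SV} and, for Volterra equations on a half-line, Abi Jaber et
al.~\cite{ACLP}. Our contribution is the observation that, for the stationary
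truncated processes, the second moment estimate closes under the sole condition
$\alpha\beta<1$, and that no other estimate is required. As in~\cite{RV}, the
result is one of existence in law, and no uniqueness is claimed.

Section~\ref{SecDef} fixes the notation. Section~\ref{SecTrunc} constructs the
truncated processes and proves the estimate, and Section~\ref{SecExist} removes
the truncation.

\section{Definitions and Notations}\label{SecDef}

The norms of a function $f$ in $L^1(\R)$ and $L^2(\R)$ are $\|f\|_1$ and
$\|f\|_2$. For a random variable $X$ we write $\|X\|=\E(X^2)^{1/2}$. The length
of an interval $I$ is $|I|$, and $C_c(\R)$ consists of the compactly supported
continuous functions.

\subsection{Point processes}
A \emph{point process} $N$ is a random integer-valued Radon measure on $\R$. It
is \emph{simple} if almost surely $N(\{t\})\le1$ for all $t$, and
\emph{stationary} if its law is invariant under translations. The $\sigma$-field
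$\cF^N_t$ is generated by the variables $N(I)$, where $I$ is a bounded interval
of $(-\infty,t]$. For a Borel function $f$ we put
\[
N(f)=\int f(u)\,N(\diff u),\qquad f{*}N(t)=N(f(t-\cdot)),
\]
with the value $0$ when the integral is not absolutely convergent. If $N$ is
stationary, $\E(N((0,1]))<\infty$ and $f$ is integrable, this exception has
probability zero.

\begin{definition}\label{DefH}
A \emph{stationary Hawkes process} is a stationary simple point process $N$ with
$0<\E(N((0,1]))<\infty$ such that, for every $s\in\R$,
\begin{equation}\label{M}
M(s,t):=N((s,t])-\int_s^t\Phi(h{*}N(u))\diff u,\qquad t\ge s,
\end{equation}
is a local martingale for the filtration $(\cF^N_t,\,t\ge s)$.
\end{definition}

\subsection{The driving Poisson process}
Let $\cP$ be a Poisson process of unit intensity on $(0,\infty)\times\R$. A point
$(z,t)$ of $\cP$ has \emph{height} $z$ and \emph{time} $t$. The words adapted and
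predictable refer to the completed filtration $(\cF_t)$ generated by the points
of $\cP$ up to time $t$.

\section{Truncated Hawkes Processes}\label{SecTrunc}

For $n\ge1$, let
\[
\Phi_n=\min(\Phi,n),\qquad h_n=h\,\one_{(0,n]}.
\]

\subsection{A stationary construction}

\begin{proposition}\label{PropCons}
For each $n\ge1$ there is a stationary, simple and adapted point process $N_n$
such that $\lambda_n(t):=\Phi_n(h_n{*}N_n(t))$ is predictable and
\begin{equation}\label{SDE}
N_n(\diff t)=\cP((0,\lambda_n(t)],\diff t).
\end{equation}
\end{proposition}

\begin{proof}
The times of the points of $\cP$ with height at most $n$ form a Poisson process
$D$ of rate $n$. Call $r\in D$ \emph{fresh} if $D\cap[r-n,r)=\emptyset$. The
successive gaps of $D\cap\R_-$ are i.i.d.\ exponential variables, so almost
surely there are fresh points arbitrarily far in the past.

From each fresh point $r$, run through the points $t\ge r$ of $D$ in increasing
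order, stopping before the next fresh point. Keep $t$ if and only if its height
$z$ satisfies
\[
z\le\Phi_n\Bigg(\sum_{u\in[r,t),\ u\text{ kept}}h_n(t-u)\Bigg).
\]
Let $N_n$ be the counting measure of all the kept points. A point $u<r$ of $D$
has $t-u>n$, hence $h_n(t-u)=0$. The above sum is therefore $h_n{*}N_n(t)$, which
gives Relation~\eqref{SDE}.

This rule commutes with time translations of $\cP$, so $N_n$ is stationary. The
decision at time $t$ uses only the points of $\cP$ up to time $t$, so $N_n$ is
adapted. Finally, $f{*}N_n$ is adapted and left-continuous when $f=\one_{(a,c]}$
with $0\le a<c\le n$, and a monotone class argument shows that $h_n{*}N_n$ is
predictable.
\end{proof}

Relation~\eqref{comp} of the appendix, applied to $H(u)=\one_A\one_{(s,t]}(u)$,
gives for $s<t$
\begin{equation}\label{Martn}
\E\left(\one_A\left(N_n((s,t])-\int_s^t\lambda_n(u)\diff u\right)\right)=0,
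\qquad A\in\cF^{N_n}_s.
\end{equation}

\subsection{The second moment estimate}

\begin{proposition}\label{PropBound}
If $\alpha\beta<1$, then $K:=\sup_{n,t}\|\lambda_n(t)\|$ is finite. Moreover, for
all $n\ge1$,
\begin{align}
\E(|N_n(f)|)&\le K\|f\|_1, && f\in L^1(\R),\label{B1}\\
\|N_n(f)\|&\le K\|f\|_1+\sqrt{K}\,\|f\|_2, && f\in L^1(\R)\cap L^2(\R),\label{B2}\\
\P(N_n(I)\ge2)&\le (K|I|)^{3/2}, && I=(s,t].\label{B3}
\end{align}
\end{proposition}

\begin{proof}
By stationarity $K_n:=\|\lambda_n(t)\|$ does not depend on $t$, and
$\E(\lambda_n(t))\le K_n\le n$. For $f\in L^1(\R)\cap L^2(\R)$, Minkowski's
integral inequality and the isometry~\eqref{iso} give
\begin{equation}\label{split}
\begin{split}
\|N_n(f)\|&\le\left\|\int f(u)\lambda_n(u)\diff u\right\|
+\left\|N_n(f)-\int f(u)\lambda_n(u)\diff u\right\|\\
&\le K_n\|f\|_1+\sqrt{K_n}\,\|f\|_2.
\end{split}
\end{equation}
Choose $b>\beta$ with $\alpha b<1$. As $\Phi$ is locally bounded, there is
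$\nu>0$ such that $\Phi(x)\le\nu+b|x|$ for all $x$. Hence
$\lambda_n(0)\le\nu+b|N_n(f)|$ with $f(u)=h_n(-u)$, and Relation~\eqref{split}
yields
\[
K_n\le\nu+\alpha b\,K_n+b\,\|h\|_2\sqrt{K_n}.
\]
Since $K_n$ is finite, either $K_n\le1$ or
$\sqrt{K_n}\le(\nu+b\|h\|_2)/(1-\alpha b)$. Thus $K<\infty$. Relation~\eqref{B1}
now follows from~\eqref{comp}, and Relation~\eqref{B2} from~\eqref{split}.

For the last bound, take the predictable process
$H(u)=\one_I(u)\one_{\{N_n((s,u))\ge1\}}$. It equals $1$ at the second point of
$N_n$ in $I$, if there is one. We also have
$\|H(u)\|^2\le\E(N_n(I))\le K|I|$. By~\eqref{comp} and the Cauchy--Schwarz
inequality,
\[
\P(N_n(I)\ge2)\le\E\left(\int H(u)N_n(\diff u)\right)
=\int_I\E(H(u)\lambda_n(u))\diff u\le|I|\,K\sqrt{K|I|}.\qedhere
\]
\end{proof}

\section{Stationary Hawkes Processes}\label{SecExist}

\subsection{Existence Theorem}

\begin{theorem}\label{Main}
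Let $h$ satisfy~\eqref{alpha}, and let $\Phi$ be continuous with $\Phi(0)>0$. If
the constants of Relations~\eqref{alpha} and~\eqref{beta} satisfy
$\alpha\beta<1$, then a stationary Hawkes process exists. It can be chosen so
that the processes~\eqref{M} are true martingales.
\end{theorem}

\begin{proof}
By Relation~\eqref{B1} and the compactness result of Appendix~\ref{App}, a
subsequence of $(N_n)$ can be realized on another probability space together with
a point process $N$ in such a way that, almost surely, $N_n(g)\to N(g)$ for all
$g\in C_c(\R)$. All limits in $n$ are taken along this subsequence, and we still
write $\lambda_n=\Phi_n(h_n{*}N_n)$. Relation~\eqref{Martn} and
Proposition~\ref{PropBound} involve only the law of each $N_n$, so they remain
valid. Translations are vaguely continuous, so $N$ is stationary.

\medskip
\noindent{\sc Step 1}: integrable test functions.\\
We claim that
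\begin{equation}\label{CV}
f_n\to f\text{ in }L^1(\R)\quad\Longrightarrow\quad
N_n(f_n)\to N(f)\text{ in }L^1(\P).
\end{equation}
For $g\in C_c(\R)$, the sequence $(N_n(g))$ converges almost surely and is bounded
in $L^2(\P)$ by~\eqref{B2}, so it converges in $L^1(\P)$. In particular
$\E(N(g))\le K\|g\|_1$. The mean measure of $N$ is thus at most $K$ times
Lebesgue measure, and~\eqref{B1} holds for $N$ as well. Consequently, for any
$g\in C_c(\R)$,
\[
\E(|N_n(f_n)-N(f)|)\le K\|f_n-g\|_1+\E(|N_n(g)-N(g)|)+K\|g-f\|_1.
\]
The right-hand side tends to $2K\|f-g\|_1$. Since $C_c(\R)$ is dense in
$L^1(\R)$, this proves~\eqref{CV}. Taking $f_n=f=\one_I$, and recalling that
counts are integers, we get
\begin{equation}\label{CVI}
\P(N_n(I)\ne N(I))\to0\quad\text{for every bounded interval }I.
\end{equation}

\medskip
\noindent{\sc Step 2}: the limit is simple.\\
By~\eqref{CVI}, the bound~\eqref{B3} holds for $N$. Cut $(0,1]$ into $k$ intervals
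of length $1/k$. The probability that $N$ has a multiple point in $(0,1]$ is at
most $k(K/k)^{3/2}$ for every $k$, so it is zero. By stationarity, $N$ is simple.

\medskip
\noindent{\sc Step 3}: the martingale property.\\
Put $\lambda=\Phi(h{*}N)$ and fix $u\in\R$. Since $h_n\to h$ in $L^1(\R)$,
Relation~\eqref{CV} shows that $h_n{*}N_n(u)\to h{*}N(u)$ in probability. As
$\Phi$ is continuous,
\[
\lambda_n(u)=\min\big(\Phi(h_n{*}N_n(u)),n\big)\longrightarrow\lambda(u)
\]
in probability, and also in $L^1(\P)$ because $\|\lambda_n(u)\|\le K$. Moreover
$\E(|\lambda_n(u)-\lambda(u)|)\le2K$. Dominated convergence in $u$
and~\eqref{CV} then give, for $s<t$,
\begin{equation}\label{CVM}
N_n((s,t])-\int_s^t\lambda_n(u)\diff u\longrightarrow M(s,t)
\quad\text{in }L^1(\P).
\end{equation}

Take bounded intervals $I_1,\ldots,I_p$ of $(-\infty,s]$ and integers
$k_1,\ldots,k_p$, where $p\ge0$, and set
\[
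A=\bigcap_{j=1}^p\{N(I_j)=k_j\},\qquad A_n=\bigcap_{j=1}^p\{N_n(I_j)=k_j\}.
\]
By~\eqref{CVI}, $\one_{A_n}\to\one_A$ in probability. Write
Relation~\eqref{Martn} for $A_n$ and let $n$ go to infinity. With~\eqref{CVM} we
obtain $\E(\one_AM(s,t))=0$. The events $A$ form a $\pi$-system which contains the
whole space and generates $\cF^N_s$, hence
\[
\E\left(M(s,t)\mid\cF^N_s\right)=0.
\]
Since $M(r,t)$ is $\cF^N_t$-measurable and $M(r,t)=M(r,s)+M(s,t)$ for
$r\le s\le t$, the process $(M(r,t),\,t\ge r)$ is a martingale for every $r$.

It remains to check that $\E(N((0,1]))$, which is at most $K$, is not zero. If it
were, $N$ would vanish almost surely by stationarity, and we would have
$0=\E(M(0,1))=-\Phi(0)<0$.
\end{proof}

\subsection{The Role of Continuity}\label{SecCont}
Up to Step~2, the proof uses only the bound $\Phi(x)\le\nu+b|x|$. Continuity enters
once, in Step~3, and it cannot simply be dropped. Take $h(u)=e^{-u}$ for $u>0$ and
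$\Phi=\one_{\{0\}}$, so that $\Phi(0)>0$ and $\beta=0$. The intensity vanishes
forever after any point. A Hawkes process therefore has at most one point, whereas
Definition~\ref{DefH} forces $\E(N(\R))=\infty$. So domination by a subcritical
linear process does not by itself imply that a stationary Hawkes process exists.

\appendix

\section{Two standard results on point processes}\label{App}

\subsection*{Poisson integrals}
Let $\lambda$ be a bounded non-negative predictable process, and let
$N(\diff t)=\cP((0,\lambda(t)],\diff t)$. For every non-negative predictable
process $H$ and every $f\in L^1(\R)\cap L^2(\R)$,
\begin{align}
\E\left(\int H(u)\,N(\diff u)\right)&=\int\E(H(u)\lambda(u))\diff u,\label{comp}\\
\left\|N(f)-\int f(u)\lambda(u)\diff u\right\|^2
&=\int f(u)^2\,\E(\lambda(u))\diff u.\label{iso}
\end{align}
These are the compensation formula and the isometry for integrals against $\cP$,
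with integrands $H(u)\one_{\{z\le\lambda(u)\}}$ and
$f(u)\one_{\{z\le\lambda(u)\}}$. See Ikeda and Watanabe~\cite[Section~II.3]{IW}
for a time interval $(s,\infty)$, and let $s\to-\infty$.

\subsection*{Compactness}
Let $(N_n)$ be point processes with $\sup_n\E(N_n(I))<\infty$ for each bounded
interval $I$. Then a subsequence converges in law, for the vague topology, to a
point process $N$. On a suitable probability space there are copies of these
processes such that, almost surely, $N_n(g)\to N(g)$ along the subsequence for all
$g\in C_c(\R)$. This combines the tightness criterion for random measures with
Skorokhod's representation theorem, the integer-valued measures being a closed
subset of the Polish space of Radon measures. See
Kallenberg~\cite[Lemma~16.15, Theorems~4.30 and~A2.3]{Kallenberg}.

\end{document}
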